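\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{o_{\scriptscriptstyle\Prob}}
\newcommand{\Op}{O_{\scriptscriptstyle\Prob}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Br}{\mathbb{B}}

\title{Fluctuations of the giant cluster in the\\ hierarchical configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

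\begin{abstract}
We study supercritical bond percolation on the hierarchical configuration model with $N$ vertices, and describe the size of the giant cluster up to an error $\op(\sqrt N)$. The description holds under the first moment conditions of the known law of large numbers. It also holds when the community distribution has no limit, and when communities contain a positive fraction of all vertices. Under a condition on the vertices that have no inter-community edge, we prove a functional central limit theorem in the percolation parameter. The covariance is explicit, and the degrees may have infinite variance. Without this condition, the fluctuations can be larger and non-Gaussian.
\end{abstract}

\section{Introduction and model}\label{sec:intro}

Networks observed in practice tend to combine highly variable degrees with tightly knit groups of vertices. The \emph{hierarchical configuration model} of van der Hofstad, van Leeuwaarden and Stegehuis~\cite{HLS} captures both features. It starts from connected graphs of any shape, the communities, and joins them by pairing half-edges at random. The household models of~\cite{BST,CL,Trapman} are special cases. The main theorem of~\cite{HLS} finds the percolation threshold and the size of the giant cluster up to an error $\op(N)$, where $N$ is the number of vertices. It assumes that the community distribution converges, together with the mean size and the mean inter-community degree. Later work has treated the critical window~\cite{ClancyH,HLS2}.

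For graphs without communities, the fluctuations of the giant have been studied in detail. In the configuration model, Ball and Neal~\cite{BN} found the asymptotic variance, and Barbour and R\"ollin~\cite{BR} proved asymptotic normality. Janson~\cite{Janson} weakened their assumptions and covered simple graphs. Ball~\cite{Ball} proved a central limit theorem for percolation with a fixed parameter and bounded degrees, and noted that his proof extends in principle to models with cliques. Limit theorems for the giant as a \emph{process} are known for graphs with independent edges: the Erd\H{o}s--R\'enyi graph~\cite{CLL,EFL}, inhomogeneous graphs with finitely many types~\cite{BBS}, and rank-one graphs whose weights have a convergent second moment~\cite{ClancyP}. We know of no process-level result for the giant of the configuration model, and of no result on supercritical fluctuations for general communities.

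In this paper, we strengthen the percolation theorem of~\cite{HLS} in three ways. First, we reduce the error from $\op(N)$ to $\op(\sqrt N)$ without any further moment assumption (Theorem~\ref{thm:main}). Once an independent Gaussian variable is added to it, the size of the giant equals, up to this error, an explicit sum with one independent term per community. Second, we remove the assumptions that the community distribution converges and that the mean community size is finite. There may even be only one community. Third, we prove a functional central limit theorem in the percolation parameter (Theorem~\ref{thm:fclt}). In the setting of~\cite{HLS}, its only extra moment assumption concerns the number of vertices in a community that have \emph{no} inter-community edge. For the configuration model and the household models of~\cite{CL,Trapman}, first moments therefore suffice.

The proof builds on several earlier ideas. Exploring the graph with independent clocks on the half-edges is due to Janson and Luczak~\cite{JL}, who suggested that it should lead to a central limit theorem, as it does for the $k$-core~\cite{JLcore}. To treat all parameters at once we explore in the order of Prim's algorithm, which was used for the Erd\H{o}s--R\'enyi process in~\cite{BM}. Starting from random seeds and linearizing at the stopping point is a classical technique for epidemics, see~\cite{Ball,MS} for recent uses. Controlling a local approximation by the Efron--Stein inequality is the strategy of~\cite{AEKP}. What allows us to handle arbitrary communities is a maximal inequality that does not depend on their shapes (Lemma~\ref{lem:curve}). We derive it from a theorem of Ivanisvili, van Handel and Volberg~\cite{IVV}.

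Section~\ref{sec:model} gives the model and the conditions. Section~\ref{sec:prop} studies the communities before their half-edges are paired. The main theorems are stated and proved in Section~\ref{sec:perc}. We apply them to models from the literature in Section~\ref{sec:exist}, and show in Section~\ref{sec:sty} what can happen when the conditions fail. Section~\ref{sec:disc} concludes.

\paragraph*{Notation.}
Limits are taken along a sequence of models with $N\to\infty$, and the dependence on $N$ is mostly suppressed. The symbols $\op$ and $\Op$ have their usual meaning, and w.h.p.\ means with probability tending to one. The letters $c$ and $C$ denote positive constants that do not depend on $N$ or $\pi$. We write $\bar F=F-\E[F]$, and $\|\cdot\|$ for the supremum norm. Random functions $f_N$ are \emph{asymptotically equicontinuous} if $\sup_{|s-t|\le\eta_N}|f_N(s)-f_N(t)|=\op(1)$ whenever $\eta_N\to0$. Table~\ref{tab:symbols} lists the main symbols.

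\subsection{Hierarchical configuration model}\label{sec:model}

We are given communities $H_1,\dots,H_n$, where $n\ge1$ is arbitrary. Each is a finite, simple, connected graph, in which vertex $v$ has $d_v^{(c)}$ neighbors and carries $d_v^{(b)}$ half-edges. Put $d_v=d_v^{(b)}+d_v^{(c)}$, and for a set of vertices $A$ let
\[
d(A)=\sum_{v\in A}d_v^{(b)},\qquad \vol(A)=|A|+\sum_{v\in A}d_v .
\]
A vertex is \emph{interior} if $d_v^{(b)}=0$. A community $H$ has $s_H$ vertices, $s_H^\circ$ interior vertices and $d_H$ half-edges. In total there are $N$ vertices and an even number $\ell$ of half-edges. Pairing the half-edges uniformly at random gives the multigraph $G$.

Give all edges of $G$ independent weights, uniform on $[0,1]$, and let $G(\pi)$ consist of the edges of weight at most $\pi$. Let $V(\pi)$ and $V_2(\pi)$ be the numbers of vertices in the largest and second largest components of $G(\pi)$.

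The components formed by the \emph{intra-community} edges of $G(\pi)$ are called \emph{pieces}, and $A_\pi(v)$ is the piece of $v$. Let $o$ be a uniformly chosen vertex, and let $D_\pi^*$ be the number of other half-edges in the piece of a uniformly chosen half-edge. Define
\[
\varphi(z,\pi)=\E\big[z^{D_\pi^*}\big],\qquad u(z,\pi)=\E\big[z^{d(A_\pi(o))}\big],
\]
and let $\xi(\pi)$ be the smallest solution in $[0,1]$ of
\begin{equation}\label{eq:xi}
x=\varphi(1-\pi+\pi x,\pi).
\end{equation}
All these quantities refer to the finite model. We fix an interval $I=[a,b]\subset(0,1]$, where $a=b$ is allowed.

\begin{condition}[Inter-community edges]\label{cond:sparse}
The ratio $\ell/N$ is bounded away from $0$ and $\infty$.
\end{condition}

\begin{condition}[Supercriticality]\label{cond:super}
\leavevmode
\begin{enumerate}
\item There is an integer $k$ such that $\liminf_N a\,\E[D_a^*\wedge k]>1$.
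\item $\liminf_N\xi(b)>0$.
\end{enumerate}
\end{condition}

Part (i) is the criterion $\pi\E[D^*_\pi]>1$ of~\cite{HLS}, in a form that needs no limit. Part (ii) ensures that a positive fraction of the half-edges stays outside the giant. We also need to rule out large pieces that hang on to the graph by a few edges.

\begin{condition}[Large pieces]\label{cond:large}
For every $j$,
$\displaystyle\lim_{M\to\infty}\limsup_N\Prob\big(|A_a(o)|>M,\ d(A_a(o))\le j\big)=0$.
\end{condition}

For Gaussian limits we use a stronger requirement. For $M\ge1$, call a community \emph{$M$-exposed} if each of its connected vertex sets $A$ satisfies $|A|\le M(1+d(A))$. A community with $s_H^\circ\le M$ is $M$-exposed, whatever its size or shape.

\begin{condition}[Interior vertices]\label{cond:exposed}
$\displaystyle\lim_{M\to\infty}\limsup_N\frac1N\sum_{i:\,H_i\text{ not $M$-exposed}}\big(s_{H_i}+d_{H_i}+(s^\circ_{H_i})^2\big)=0$.
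\end{condition}

We work in two settings, and in both Conditions~\ref{cond:sparse} and~\ref{cond:super} hold. In the \emph{pointwise setting}, $a=b$ and Condition~\ref{cond:large} holds. In the \emph{uniform setting}, Condition~\ref{cond:exposed} holds. Corollary~\ref{cor:regular} relates these settings to the assumptions of~\cite{HLS}.

\section{Community properties}\label{sec:prop}

\subsection{Marked half-edges}

We first replace the pairing by independent marks. Every intra-community edge $e$ has its weight $W_e$, and every half-edge $h$ receives two variables $U_h$ and $W_h$. These \emph{labels} are all independent and uniform on $[0,1]$. At parameters $(x,\pi)$, the half-edge $h$ is \emph{silent} if $U_h<x$, and \emph{marked} if $U_h\ge x$ and $W_h\le\pi$. A piece is \emph{dark} if it has no marked half-edge. Let
\begin{align*}
Q(x,\pi)&=\text{number of vertices in dark pieces},\\
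R(x,\pi)&=\text{number of silent half-edges in dark pieces}.
\end{align*}
Both are nondecreasing in $x$ and nonincreasing in $\pi$. With $z=1-\pi+\pi x$, their means are
\[
q(x,\pi)=Nu(z,\pi),\qquad r(x,\pi)=\ell x\varphi(z,\pi).
\]
Put $\psi(x,\pi)=x-\varphi(z,\pi)$, so that
\begin{equation}\label{eq:drift}
\ell x^2-r(x,\pi)=\ell x\psi(x,\pi).
\end{equation}
Primes on $q$, $r$ and $\psi$ denote derivatives in $x$. Writing $\xi=\xi(\pi)$, define
\begin{equation}\label{eq:defs}
m(\pi)=N-q(\xi,\pi),\qquad
\kappa(\pi)=\frac{q'(\xi,\pi)}{\ell\xi\,\psi'(\xi,\pi)},\qquad
Y(\pi)=Q(\xi,\pi)+\kappa(\pi)R(\xi,\pi).
\end{equation}
Note that $Y=\sum_iY_{H_i}$, where the contributions $Y_{H_i}$ of the communities are independent.

Under Condition~\ref{cond:super}, fix $\gamma>0$ such that $a\E[D_a^*\wedge k]\ge1+3\gamma$ for large $N$, and put
\[
\delta=\gamma/(12k^2),\qquad p=a\delta .
\]
For $x\le1-\delta$ and $\pi\in I$ we have $z\le1-p$. In this range, the first two $x$-derivatives of $q$ and $r$ are therefore $O(N)$, uniformly.

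\begin{lemma}\label{lem:fixed}
Assume Conditions~\ref{cond:sparse} and~\ref{cond:super}. For large $N$, the function $\xi$ is continuous and nonincreasing on $I$, and for $\pi\in I$,
\[
\psi(1-\delta,\pi)\ge\gamma\delta,\qquad c\le\xi(\pi)\le1-\delta-\gamma\delta,\qquad a\le\kappa(\pi)\le C,\qquad m(\pi)\ge cN .
\]
Furthermore,
\begin{equation}\label{eq:slope}
\frac{\psi(x,\pi)}{x-\xi(\pi)}\ge\gamma\delta\qquad\text{for }x\in[0,1-\delta],\ x\ne\xi(\pi).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi$ is a polynomial, concave in $x$ and nondecreasing in $\pi$, with $\psi(0,\pi)\le0$ and $\psi'\le1$. Since $(1-t)^j\le1-jt+j^2t^2/2$,
\[
\psi(1-\delta,\pi)\ge1-\delta-\E\big[(1-a\delta)^{D_a^*\wedge k}\big]\ge3\gamma\delta-k^2\delta^2/2\ge\gamma\delta .
\]
This gives the upper bound on $\xi$ and, by concavity, \eqref{eq:slope}. Thus $\gamma\delta\le\psi'(\xi,\pi)\le1$, and $\xi$ is continuous by the implicit function theorem. It is nonincreasing, so $\xi(\pi)\ge\xi(b)\ge c$, and hence $\kappa\le C$. Summing over pieces, at $x=\xi$,
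\[
q'(\xi,\pi)=\pi\,\E\sum_A|A|\,d(A)z^{d(A)-1}\ge\pi\ell\varphi(z,\pi)=\pi\ell\xi .
\]
Hence $\kappa\ge a$. Finally, $q$ is convex in $x$ with $q(1,\pi)=N$, so $m\ge(1-\xi)q'(\xi,\pi)\ge cN$.
\end{proof}

\subsection{Maximal inequalities}\label{sec:max}

The results of this subsection hold for any $\delta\in(0,1)$, with $p=a\delta$, and use none of the conditions. For a function $g$ on $I$, let $\|g\|_{\BV}$ be $|g(a)|$ plus the total variation of $g$.

\begin{lemma}\label{lem:ES}
Let $(F(\pi))_{\pi\in I}$ be a bounded right-continuous process that is a function of finitely many independent variables $\omega_j$. Let $F^{(j)}$ be the process obtained by resampling $\omega_j$. Then
\[
\E\|\bar F\|^2\le10\sum_j\E\|F-F^{(j)}\|_{\BV}^2 .
\]
\end{lemma}

\begin{proof}
We use~\cite[Theorem~1.2]{IVV}, applied to the square of a norm. Let $f$ map $\{-1,1\}^M$ to a normed space, and let $\epsilon$ be uniform on $\{-1,1\}^M$. Let $\nabla_jf(\epsilon)$ be half the difference between $f(\epsilon)$ and the value of $f$ after flipping $\epsilon_j$. The theorem implies
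\begin{equation}\label{eq:IVV}
\E\|f(\epsilon)-\E f(\epsilon)\|^2\le\frac52\sup_\zeta\E\Big\|\sum_j\zeta_j\nabla_jf(\epsilon)\Big\|^2,
\end{equation}
where the $\zeta_j$ range over independent variables with mean zero and variance one, independent of $\epsilon$.

By monotone convergence we may replace $I$ by a finite subset. For deterministic functions $g_j$,
\begin{equation}\label{eq:type}
\E\Big\|\sum_j\zeta_jg_j\Big\|^2\le4\sum_j\|g_j\|_{\BV}^2 .
\end{equation}
Indeed, the left side is convex in each $g_j$, and $g_j$ is a convex combination of the functions $\pm\|g_j\|_{\BV}\one\{\pi\ge t\}$. When every $g_j$ is of this form, $\sum_j\zeta_jg_j(\pi)$ is a martingale in $\pi$, and \eqref{eq:type} is Doob's inequality.

Now take two independent copies $\omega^{+1}$ and $\omega^{-1}$ of $\omega$, and let $f(\epsilon)$ be $F$ evaluated at $(\omega_j^{\epsilon_j})_j$. Then $f(\epsilon)$ and $f(-\epsilon)$ are independent copies of $F$, so that
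\[
\E\|\bar F\|^2\le\E\|f(\epsilon)-f(-\epsilon)\|^2\le4\,\E\big\|f(\epsilon)-\E[f(\epsilon)\mid\omega^{+1},\omega^{-1}]\big\|^2 .
\]
Apply \eqref{eq:IVV} and \eqref{eq:type} given the two copies, and note that $2\nabla_jf(\epsilon)$ has the law of $F-F^{(j)}$.
\end{proof}

There may be far more than $N$ intra-community edges, but few of them matter. Let $\mathcal T$ be the minimal spanning forest of the communities for the weights $W_e$. It has $s_H-1$ edges in community $H$. Suppose that the weight of $e=vw$ is raised from $W_e$ to $W_e'$. The pieces change only for those $\pi\in[W_e,W_e')$ at which $v$ and $w$ are not connected by other intra-community edges of weight at most $\pi$. These $\pi$ form an interval $I_e$, which is empty unless $e\in\mathcal T$. For $\pi\in I_e$, one piece splits into two.

As a first consequence, let $\theta$ be a deterministic function of vertex sets, and fix $\pi$. By symmetry, the Efron--Stein bound can be restricted to resamplings that raise a weight. This gives, with the sum running over pieces,
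\begin{equation}\label{eq:bounded}
\Var\Big(\sum_A\theta(A)\Big)\le9N\sup|\theta|^2 .
\end{equation}

Call a half-edge \emph{permanently marked} if $U_h\ge1-\delta$ and $W_h\le a$, which has probability $p$. Let $K_v$ be the largest of the pieces $A_\pi(v)$, $\pi\in I$, that have no permanently marked half-edge, and let $K_v=\varnothing$ if there is none. Any two of the sets $K_v$ are equal or disjoint. If the piece of $v$ is dark at $(x,\pi)$, with $x\le1-\delta$ and $\pi\in I$, then it is contained in $K_v$. Considering the smallest piece of $v$ with at least $j$ half-edges, we see that
\begin{equation}\label{eq:tail}
\Prob\big(d(K_v)\ge j\mid (W_e)_e\big)\le(1-p)^j .
\end{equation}

A \emph{curve} is a continuous nonincreasing function $x\colon I\to[0,1-\delta]$.

\begin{lemma}\label{lem:curve}
Fix a curve, a set $\mathcal H$ of communities and $\Delta\ge0$. Consider the pieces $A$ in $\mathcal H$ that are dark at $(x(\pi),\pi)$ and have $\vol(A)>\Delta$.
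\begin{enumerate}
\item If $F(\pi)$ counts their silent half-edges, or their non-interior vertices, then
\[\E\|\bar F\|^2\le C\sum_{H\in\mathcal H}(s_H+d_H).\]
\item If $F(\pi)$ counts their interior vertices and $\Delta=0$, then $\E\|\bar F\|^2\le C\sum_{H\in\mathcal H}(s_H^\circ)^2$.
\item If $F(\pi)$ counts their silent half-edges, or their vertices, and all $H\in\mathcal H$ are $M$-exposed, then $\E\|\bar F\|^2+\E\|F\|\le\varepsilon_M(\Delta)N$, where $\varepsilon_M(\Delta)\to0$ as $\Delta\to\infty$.
\end{enumerate}
The constant $C$ and the functions $\varepsilon_M$ depend only on $a$ and $\delta$.
\end{lemma}

\begin{proof}
For (ii), apply Lemma~\ref{lem:ES} with all labels of a community taken as one variable. The contribution of $H$ is monotone in $\pi$ with values in $[0,s_H^\circ]$, which gives the bound.

Put $\rho_v=d(K_v)$ in case (i), and $\rho_v=\vol(K_v)\one\{\vol(K_v)>\Delta\}$ in case (iii). Let $g_v(\pi)$ be the contribution of $A_\pi(v)$ to $F(\pi)$. The values of $\pi$ for which this piece is dark and has volume above $\Delta$ form an interval. Outside it $g_v=0$, and on it $g_v$ is a difference of two nondecreasing functions with values in $[0,\rho_v]$. Hence $\|g_v\one_{I'}\|_{\BV}\le C\rho_v$ for every interval $I'$.

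Denote quantities after resampling by a hat. If we resample the labels of a half-edge at $v$, then $F-\hat F=g_v-\hat g_v$. If we resample the weight of $e=vw$ and it goes up, then $F-\hat F=(g_v-\hat g_v-\hat g_w)\one_{I_e}$. By symmetry, the case where it goes down contributes the same amount in Lemma~\ref{lem:ES}. Summing over the vertices and edges of $\mathcal H$, we obtain
\begin{equation}\label{eq:ESsum}
\E\|\bar F\|^2\le C\sum_vd_v^{(b)}\E[\rho_v^2]+C\sum_{e=vw}\E\big[\one\{e\in\mathcal T\}(\rho_v^2+\hat\rho_v^2+\hat\rho_w^2)\big].
\end{equation}
In case (i), condition on the original and the resampled edge weights. By \eqref{eq:tail}, all conditional second moments are bounded. Counting the edges of $\mathcal T$ proves (i).

In case (iii), drop the indicator. Since $d_v\le\rho_v$ whenever $\rho_v>0$, the right side of \eqref{eq:ESsum} is at most $C\sum_vd_v\E[\rho_v^2]\le C\sum_v\E[\rho_v^3]$. Also $\|F\|\le\sum_v\rho_v$. It is thus enough to show that every vertex $v$ of an $M$-exposed community satisfies
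\begin{equation}\label{eq:voltail}
\Prob\big(\vol(K_v)>5j^2/a\big)\le(1-p)^{j/M-1}+j\mathrm e^{-j/4},\qquad j\ge1 .
\end{equation}
By \eqref{eq:tail}, we have $d(K_v)\le j$ and $|K_v|\le j$ except with probability $(1-p)^{j/M-1}$. Let $v_1=v$, and let $v_{i+1}$ be the outer endpoint of the lightest intra-community edge leaving $\{v_1,\dots,v_i\}$. Every piece of $v$ is an initial segment of this sequence. The identity of $v_i$ is determined by the weights of the edges incident to $v_1,\dots,v_{i-1}$. If $i\le j$ and $d^{(c)}_{v_i}>3j/a$, then $v_i$ has at least $2j/a$ edges whose weights have not been inspected. By the Chernoff bound, at least $j$ of these weights are at most $a$, except with probability $\mathrm e^{-j/4}$. In that case every piece containing $v_i$ has more than $j$ vertices, because the community is simple. Outside the exceptional events, all vertices of $K_v$ therefore have intra-community degree at most $3j/a$. Then $\vol(K_v)\le2j+3j^2/a$, which proves \eqref{eq:voltail}.
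\end{proof}

\subsection{Local approximation}

\begin{proposition}\label{prop:local}
In both settings, $\sup_{\pi\in I}|\bar Q(\xi(\pi),\pi)|=\op(N)$, and for $F\in\{Q,R\}$ and every $B$,
\begin{equation}\label{eq:window}
\sup_{\pi\in I}\ \sup_{|x-\xi(\pi)|\le B/\sqrt N}\big|\bar F(x,\pi)-\bar F(\xi(\pi),\pi)\big|=\op(\sqrt N).
\end{equation}
In the uniform setting, moreover, $\E\|\bar Y\|^2=O(N)$, and $\xi$, $\kappa$ and $\bar Y/\sqrt N$ are asymptotically equicontinuous. Any finite set of values of $\bar Y/\sqrt N$ then converges to a centered normal vector with the limiting covariance matrix, along each subsequence on which this limit exists.
\end{proposition}

\begin{proof}
The function $F$ is monotone in $x$ and its mean has slope $O(N)$. Using a grid of mesh $\eta/\sqrt N$ and letting $\eta\to0$, it suffices to prove \eqref{eq:window} for $x=\xi(\pi)+y/\sqrt N$ with $y$ fixed. By Lemma~\ref{lem:fixed}, this is a curve for large $N$.

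\emph{Pointwise setting.} Call a piece small if $|A|+d(A)\le M$, and large otherwise. Put $\beta_j=(1+j^2)(1-p)^{j-2}$. Given the pieces, the expected contribution of $A$ to $F$ and its $x$-derivative are at most $|A|\beta_{d(A)}$. Since $\beta_j\to0$, Condition~\ref{cond:large} gives
\[
\lim_{M\to\infty}\limsup_N\frac1N\,\E\sum_{A\text{ large}}|A|\beta_{d(A)}=0 .
\]
Each contribution is monotone in $x$. Thus, as $M\to\infty$, the large pieces are negligible in $L^1$, both in $Q/N$ and in $(F(x,a)-F(\xi,a))/\sqrt N$.

Given the pieces, the contributions of the small pieces to $F(x,a)-F(\xi,a)$ are independent. Each is bounded by $M$, and is nonzero with probability at most $M|y|/\sqrt N$. The conditional variance of their sum is therefore $O(\sqrt N)$, and by \eqref{eq:bounded} the conditional mean has variance $O(1)$. This proves \eqref{eq:window}. In the same way, the contribution of the small pieces to $Q$ has variance $O(N)$, so that $\bar Q=\op(N)$.

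\emph{Uniform setting.} Let $F^{\loc}$ be the contribution to $F$ of the pieces of volume at most $\Delta$ in $M$-exposed communities. Apply Lemma~\ref{lem:curve}(i) and (ii) to the communities that are not $M$-exposed, and (iii) to those that are. By Condition~\ref{cond:exposed}, for every $\varepsilon>0$ we can choose first $M$ and then $\Delta$ such that, for large $N$ and along every curve,
\begin{equation}\label{eq:approx}
\E\|\bar F-\bar F^{\loc}\|^2+\E\|F-F^{\loc}\|\le\varepsilon N .
\end{equation}
The same argument with $\Delta=0$ gives $\E\|\bar F\|^2=O(N)$. This proves the bounds on $\bar Q$ and $\bar Y$.

Write $F^{\loc}=\sum_Af_A$. The sum runs over the connected vertex sets of volume at most $\Delta$ in $M$-exposed communities, and $f_A(x,\pi)$ is zero unless $A$ is a dark piece. Each $f_A$ depends on at most $2\Delta$ labels, through the indicators $\one\{U<x\}$ and $\one\{W\le\pi\}$, and it is one of finitely many polynomials in these indicators. The sets $A$ have bounded size and contain only vertices of bounded degree. Hence there are $O(N)$ terms, and each label is used by a bounded number of them.

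We can therefore split the terms into a bounded number of classes, such that the terms in a class use the same polynomial and disjoint sets of labels. The sum over a class is a fixed linear combination of unnormalized empirical distribution functions of $O(N)$ independent uniform vectors. By Donsker's theorem for multivariate distribution functions~\cite{vdVW}, $\bar F^{\loc}/\sqrt N$ is asymptotically equicontinuous in $(x,\pi)$. Together with \eqref{eq:approx}, this gives \eqref{eq:window}.

The function $\E[F^{\loc}]/N$ is Lipschitz, uniformly in $N$. Applying \eqref{eq:approx} to constant curves shows that $q/N$ and $r/N$ are asymptotically equicontinuous on $[0,1-\delta]\times I$. So are $q'/N$ and $r'/N$, because the second $x$-derivatives are bounded. By \eqref{eq:drift} and \eqref{eq:slope} the same holds for $\xi$, and then for $\kappa$. By \eqref{eq:approx}, it also holds for $\bar Y/\sqrt N$.

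Finally, a linear combination of finitely many values of $Q^{\loc}+\kappa R^{\loc}$ is a sum of $O(N)$ uniformly bounded variables with a dependency graph of bounded degree. Such a sum, centered and divided by $\sqrt N$, converges to $\mathcal N(0,\sigma^2)$ whenever its variance tends to $\sigma^2$~\cite{BaR}. By \eqref{eq:approx}, letting $\varepsilon\to0$ transfers this to $\bar Y$.
\end{proof}

\subsection{Variance}

For $\pi_1\le\pi_2$ in $I$, write $\xi_i=\xi(\pi_i)$ and $\kappa_i=\kappa(\pi_i)$, and define the symmetric function
\begin{equation}\label{eq:Gamma}
\Gamma_N(\pi_1,\pi_2)=\frac1N\Big(\Cov\big(Y(\pi_1),Y(\pi_2)\big)-2\ell\kappa_1\kappa_2\,\xi_2^2(1-\xi_1^2)\Big).
\end{equation}
This will be the covariance of the giant. Its two terms do not cancel on the diagonal:

\begin{proposition}\label{prop:positive}
Under Conditions~\ref{cond:sparse} and~\ref{cond:super}, $\Gamma_N(\pi,\pi)\ge c$ for all $\pi\in I$ and large $N$.
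\end{proposition}

\begin{proof}
Given all labels $W$, the variable $Y=Y(\pi)$ is a function of the indicators $\one\{U_h<\xi\}$. Let $\partial_hY$ be its increase when the indicator of $h$ is switched from $0$ to $1$. By Russo's formula, \eqref{eq:drift} and \eqref{eq:defs},
\[
\sum_h\E[\partial_hY]=q'(\xi,\pi)+\kappa r'(\xi,\pi)=2\kappa\ell\xi .
\]
Let $\mathcal F_x$ be generated by the labels $W$ and the variables $U_h\vee x$. As $x$ decreases from $1$ to $\xi$, the process $\E[Y\mid\mathcal F_x]$ is a martingale. A silent half-edge $h$ stops being silent at rate $1/x$, and the martingale then drops by
\[
\chi_h(x)=\one\{U_h<x\}\,\frac\xi x\,\E[\partial_hY\mid\mathcal F_x].
\]
Since $\partial_hY$ is independent of $U_h$, we have $\E\sum_h\chi_h(x)=2\kappa\ell\xi^2$. Furthermore, $\chi_h(x)=0$ unless $h$ is counted in $R(x,\pi)$. The Cauchy--Schwarz inequality and \eqref{eq:drift} give
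\[
\Var(Y)\ge\int_\xi^1\E\sum_h\chi_h(x)^2\,\frac{\mathrm dx}x\ge\int_\xi^1\frac{4\kappa^2\ell^2\xi^4}{r(x,\pi)}\,\frac{\mathrm dx}x\ge4\kappa^2\ell\xi^4\int_\xi^1\big(x^{-3}+\psi(x,\pi)\big)\mathrm dx .
\]
The term $x^{-3}$ contributes exactly $2\ell\kappa^2\xi^2(1-\xi^2)$. By concavity and Lemma~\ref{lem:fixed}, the integral of $\psi$ is at least $\gamma\delta^2/2$.
\end{proof}

\section{Percolation}\label{sec:perc}

We now return to the paired graph. Informally, a marked half-edge is one that receives an open edge from the giant, so that the dark pieces make up the complement of the giant. The term $\kappa R$ in $Y$ accounts for feedback: a larger giant sends out more edges. Independent marks are noisier than the pairing, and the excess is a Brownian bridge.

\begin{theorem}\label{thm:main}
In the pointwise setting and in the uniform setting, the process $(G(\pi))_{\pi\in I}$, the labels and a standard Brownian bridge $\Br$ can be coupled such that $\Br$ is independent of $(G(\pi))_{\pi\in I}$ and, uniformly in $\pi\in I$,
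\begin{equation}\label{eq:main}
V(\pi)+\kappa(\pi)\sqrt{2\ell}\;\Br\big(\xi(\pi)^2\big)=m(\pi)-\sum_{i=1}^n\bar Y_{H_i}(\pi)+\op(\sqrt N).
\end{equation}
Furthermore, $\|V-m\|=\op(N)$ and $\|V_2\|=\op(N)$.
\end{theorem}

\begin{proof}
The proof has three steps:
\begin{enumerate}[label=(\alph*)]
\item We build $G$ from the labels, by an exploration that finds the clusters of a few seeds for all $\pi$ at once.
\item We show that the exploration stops either almost immediately, or within $\Op(N^{-1/2})$ of $\xi(\pi)$.
\item We identify the explored set with the giant, and linearize at the stopping point.
\end{enumerate}

\paragraph*{Step (a).}
Fix $\nu\ge1$, and choose $\nu$ half-edges, the \emph{seeds}, uniformly and independently of each other and of the labels. Initially only the intra-community edges are present. At any moment, the \emph{level} of a vertex, and of its half-edges, is the least $\pi$ such that present edges of weight at most $\pi$ connect it to the vertex of a seed. The level is infinite if there is no such $\pi$.

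In step $j=1,\dots,\ell/2$, let $g_j$ be an unpaired half-edge of lowest level, with ties broken by a fixed order. Among the other unpaired half-edges, let $h_j$ be the one with the largest label $U$. Join $g_j$ and $h_j$ by an edge of weight $W_{h_j}$, and put $X_j=U_{h_j}$. Then $1=X_0>X_1>X_2>\cdots$. Define
\[
L(x)=\ell-2\,\#\{j\ge1\colon X_j\ge x\},\qquad\Lambda(x)=L(x)-\ell x^2 .
\]

\begin{lemma}\label{lem:clock}
The resulting weighted graph has the law of $G$ with its weights. This graph, the seeds and $L$ are independent. There is a Brownian bridge $\Br$, independent of the graph, such that
\begin{equation}\label{eq:bridge}
\sup_{x\in[0,1]}\big|\Lambda(x)+\sqrt{2\ell}\,\Br(x^2)\big|=\op(\sqrt N).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the seeds, the intra-community weights and $(g_i,h_i,W_{h_i},X_i)_{i<j}$. This determines $g_j$. The labels of the unpaired half-edges are still independent, with $U$ uniform on $(0,X_{j-1})$ and $W$ uniform on $(0,1)$. Hence $h_j$, $W_{h_j}$ and $X_j/X_{j-1}$ are independent. The first two are uniform, and the third is the maximum of $\ell-2j+1$ uniform variables. The choice of $g_j$ does not involve the $X_i$, so $L$ is independent of the graph and the seeds. Given the seeds and the intra-community weights, each weighted pairing arises from exactly one sequence of choices, and all sequences have the same density. This proves the first two claims.

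In the time scale $t=-\log x$, the process $L-1$ starts at $\ell-1$ and, while positive, drops by two at a rate equal to its value. So does $L^\circ(x)=2\,\#\{i\le\ell/2\colon U_i'<x^2\}$, which starts at $\ell$; here the $U_i'$ are independent and uniform. As in~\cite{JL}, couple them so that the larger one jumps whenever the smaller one does. Then $L-1$ and $L^\circ$ always differ by one. Donsker's theorem and the Skorokhod representation give a coupling of $L$ and $\Br$ that satisfies \eqref{eq:bridge}. We sample $\Br$ from its conditional law given $L$, using fresh randomness.
\end{proof}

Let $J(\pi)\ge1$ be the first step after which no unpaired half-edge has level at most $\pi$, and put $X(\pi)=X_{J(\pi)}$. At that moment, the vertices of level at most $\pi$ form the union $\mathcal S(\pi)$ of the components of the seeds in $G(\pi)$. Let $\mathcal E$ be the sum of $|K_v|+d(K_v)$ over the vertices $v$ of the seeds.

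\begin{lemma}\label{lem:identity}
We have $\mathcal E=\Op(1)$, and for all $\pi\in I$,
\begin{align}
&L(X(\pi))\le R(X(\pi),\pi),\label{eq:stop}\\
&L(x)\ge R(x,\pi)-\mathcal E&&\text{if }X(\pi)\le x\le1-\delta,\label{eq:run}\\
&0\le|\mathcal S(\pi)|-N+Q(X(\pi),\pi)\le\mathcal E&&\text{if }X(\pi)\le1-\delta.\label{eq:size}
\end{align}
\end{lemma}

\begin{proof}
The sets $K_v$ are equal or disjoint, so $\sum_vd_v^{(b)}|K_v|=\sum_vd(K_v)$. By \eqref{eq:tail}, $\E[\mathcal E]\le\nu(1+N/\ell)/p$.

Let $x\ge X(\pi)$, and consider the state after the $j\le J(\pi)$ steps with $X_i\ge x$. Let $\mathcal S$ be the set of vertices of level at most $\pi$ in this state. Each of $g_1,\dots,g_j$ had level at most $\pi$ when it was chosen. By induction, $\mathcal S$ is the union of the pieces of the seeds and of those $h_i$, $i\le j$, with $W_{h_i}\le\pi$. These $h_i$ are marked at $(x,\pi)$.

We claim that a non-silent half-edge outside $\mathcal S$ is one of $h_1,\dots,h_j$. It is not one of $g_1,\dots,g_j$, so we need to show that it is paired. If $j=J(\pi)$, then $x=X_j$ and all unpaired half-edges are silent. If $j<J(\pi)$, then all of them are silent except possibly $g_{j+1}$, which lies in $\mathcal S$. This proves the claim.

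It follows that the complement of $\mathcal S$ is the union of the dark pieces without a seed, and that its unpaired half-edges are exactly its silent ones. The number of unpaired half-edges in $\mathcal S$ is therefore $L(x)-R(x,\pi)$ plus the number of silent half-edges in dark pieces with a seed. This number is nonnegative, and it is zero at $x=X(\pi)$. For $x\le1-\delta$, a dark piece containing $v$ lies in $K_v$. The three statements follow.
\end{proof}

\paragraph*{Step (b).}
We next locate the stopping point.

\begin{lemma}\label{lem:locate}
For every $\varepsilon>0$ there are $j_0$ and $B$, not depending on $\nu$, such that the following holds with probability at least $1-\varepsilon-o(1)$. For every $\pi\in I$, either $J(\pi)<j_0$ or $|X(\pi)-\xi(\pi)|\le B/\sqrt N$.
\end{lemma}

\begin{proof}
\emph{The range $x\ge1-\delta$.} Let $U_{(1)}>U_{(2)}>\cdots$ be the ordered labels $U_h$, and put $Z_0=0$ and $Z_j=\ell-R(U_{(j)},a)$. Suppose that $X(\pi)=U_{(j)}$. Then $J(\pi)\le j$, and by \eqref{eq:stop},
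\begin{equation}\label{eq:Z}
\ell-2j\le L(U_{(j)})\le R(U_{(j)},\pi)\le R(U_{(j)},a),\qquad\text{so that }Z_j\le2j .
\end{equation}
Let $T=\sum_Ad(A)\big((d(A)-1)\wedge k\big)$, summed over the pieces at $\pi=a$. It has mean $\ell\E[D_a^*\wedge k]$, and $k\ell-T$ is a sum of bounded terms. By \eqref{eq:bounded}, $aT\ge(1+2\gamma)\ell$ w.h.p. Condition on pieces for which this holds, and reveal the half-edges in decreasing order of $U$, together with their labels $W$.

After $j$ of them, the next one is uniform among the silent half-edges. Suppose that it is counted in $R$, along with $i$ others in its piece. Then $Z$ increases by $1+i$ with probability $a$, and by $1$ otherwise. Lowering $t$ by one lowers $t((t-1)\wedge k)$ by at most $2k$. As long as $Z_j\le4\delta\ell$, the conditional mean of $(Z_{j+1}-Z_j)\wedge(k+1)$ is therefore at least
\[
\frac{\ell-Z_j+a(T-2kZ_j)}\ell\ge2+2\gamma-12k\delta\ge2+\gamma .
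\]
Replace these truncated increments by $k+1\ge2+\gamma$ once $Z$ exceeds $4\delta\ell$. Azuma's inequality then gives $\Prob(Z_j\le2j)\le\mathrm e^{-cj}$ for $j\le2\delta\ell$. Also $U_{(\lfloor2\delta\ell\rfloor)}<1-\delta$ w.h.p. Choose $j_0$ with $\sum_{j\ge j_0}\mathrm e^{-cj}\le\varepsilon/2$. By \eqref{eq:Z}, with probability at least $1-\varepsilon/2-o(1)$, every $\pi\in I$ has $J(\pi)<j_0$ or $X(\pi)<1-\delta$.

\emph{The range $\xi+B/\sqrt N\le x\le1-\delta$.} For $\eta>0$ and $i\ge0$, let $y_i=(1+\eta)^iB/\sqrt N$, and consider the curves $x_i=(\xi+y_i)\wedge(1-\delta)$. Put $R_i^*=\sup_\pi|\bar R(x_i(\pi),\pi)|$. By Lemma~\ref{lem:curve}(i), $\E[(R_i^*)^2]\le CN$. Let $x\le1-\delta$ and $y_i\le x-\xi(\pi)\le y_{i+1}$. Then $R(x,\pi)\le R(x_{i+1}(\pi),\pi)$, so \eqref{eq:drift} and \eqref{eq:slope} give
\[
L(x)-R(x,\pi)\ge cNy_i-C\eta Ny_i-\|\Lambda\|-R_{i+1}^* .
\]
Fix $\eta$ with $C\eta\le c/2$. By Markov's inequality,
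\[
\sum_{i\ge0}\Prob\big(R_{i+1}^*\ge cNy_i/4\big)=O(B^{-2}),
\]
and $\|\Lambda\|=\Op(\sqrt N)$ by \eqref{eq:bridge}. For large $B$, with probability at least $1-\varepsilon/4-o(1)$, we thus have $L>R$ throughout this range. By \eqref{eq:stop}, $X(\pi)$ is then not in it.

\emph{The range $x\le\xi-B/\sqrt N$.} On the curve $x=\xi-B/\sqrt N$, \eqref{eq:drift} and \eqref{eq:slope} give $\ell x^2-r\le-cB\sqrt N$. By Lemma~\ref{lem:curve}(i), for large $B$ we have $L<R-\mathcal E$ on the whole curve with probability at least $1-\varepsilon/4-o(1)$. By \eqref{eq:run}, $X(\pi)$ then lies above this curve.
\end{proof}

\paragraph*{Step (c).}
By \eqref{eq:size} and Proposition~\ref{prop:local},
\begin{equation}\label{eq:lln}
|\mathcal S(\pi)|=m(\pi)+\op(N),\quad\text{uniformly over the $\pi$ with }|X(\pi)-\xi(\pi)|\le B/\sqrt N .
\end{equation}

First take $\nu=1$. If $J(\pi)<j_0$, then the component of the seed has fewer than $2j_0$ half-edges. Any two components of the graphs $G(\pi)$, $\pi\in I$, are nested or disjoint. The maximal ones with fewer than $2j_0$ half-edges are thus disjoint, and the one containing the seed, if any, has expected size at most $2j_0N/\ell$. Since $\varepsilon$ in Lemma~\ref{lem:locate} is arbitrary, we obtain the following dichotomy.
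\begin{quote}
W.h.p., for every $\pi\in I$, the component in $G(\pi)$ of a uniformly chosen half-edge has at most $N^{1/4}$ or at least $\frac23m(\pi)$ vertices.
\end{quote}
This statement concerns only the graph and an independent half-edge. It therefore applies to each seed when $\nu>1$.

Now fix $\varepsilon>0$ so small that $2\varepsilon N<\frac23m(\pi)$ on $I$, and take $j_0$ and $B$ from Lemma~\ref{lem:locate}. The variables $|K_o|$ are tight. This follows from \eqref{eq:tail} and Condition~\ref{cond:large} in the pointwise setting, and from \eqref{eq:voltail} and Condition~\ref{cond:exposed} in the uniform setting. Hence there is an $M$ such that, with probability at least $1-\varepsilon-o(1)$, at most $\varepsilon N$ vertices have $|K_v|>M$.

Call a component of some $G(\pi)$, $\pi\in I$, \emph{heavy} if it has at least $\varepsilon N/M$ half-edges. The minimal heavy components are disjoint, so their number is bounded. We can therefore fix $\nu\ge2j_0$ such that, with probability at least $1-\varepsilon$, every heavy component contains a seed. We work on the intersection of these two events, the event of Lemma~\ref{lem:locate}, and the event that the seeds are distinct and satisfy the dichotomy. It has probability at least $1-3\varepsilon-o(1)$.

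All seeds are paired after $J(\pi)$ steps, so $J(\pi)\ge\nu/2\ge j_0$. Thus $|X(\pi)-\xi(\pi)|\le B/\sqrt N$ for all $\pi\in I$. By \eqref{eq:lln} and the dichotomy, $\mathcal S(\pi)$ consists of exactly one component with at least $\frac23m(\pi)$ vertices, and at most $\nu N^{1/4}$ further vertices. A component outside $\mathcal S(\pi)$ is a union of pieces that are dark at $(X(\pi),\pi)$. If it had $2\varepsilon N$ or more vertices, it would contain at least $\varepsilon N/M$ pieces. Each of these would have a half-edge, so the component would be heavy and contain a seed, a contradiction. Hence, for all $\pi\in I$,
\begin{equation}\label{eq:giant}
0\le|\mathcal S(\pi)|-V(\pi)\le\nu N^{1/4},\qquad V_2(\pi)\le2\varepsilon N .
\end{equation}

It remains to linearize. Write $X=X(\pi)$; all errors below are uniform in $\pi$. By \eqref{eq:stop} and \eqref{eq:run}, $L(X)-R(X,\pi)=\Op(1)$. By \eqref{eq:bridge} and the continuity of $\Br$, $\Lambda(X)=\Lambda(\xi)+\op(\sqrt N)$. Expanding \eqref{eq:drift} at $\xi$ and using \eqref{eq:window}, we find
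\[
\ell\xi\,\psi'(\xi,\pi)\,(X-\xi)=\bar R(\xi,\pi)-\Lambda(\xi)+\op(\sqrt N).
\]
By \eqref{eq:giant}, \eqref{eq:size} and \eqref{eq:window},
\begin{align*}
V(\pi)&=m(\pi)-q'(\xi,\pi)(X-\xi)-\bar Q(\xi,\pi)+\op(\sqrt N)\\
&=m(\pi)-\bar Y(\pi)+\kappa(\pi)\Lambda(\xi)+\op(\sqrt N).
\end{align*}
Substituting \eqref{eq:bridge} gives a coupling in which the error in \eqref{eq:main} exceeds $\varepsilon\sqrt N$ with probability at most $3\varepsilon+o(1)$. Letting $\varepsilon$ tend to zero sufficiently slowly with $N$ proves \eqref{eq:main}. The last two claims follow from \eqref{eq:lln} and \eqref{eq:giant}.
\end{proof}

Because the bridge in \eqref{eq:main} is independent of $V$, its covariance can be subtracted:

\begin{theorem}\label{thm:fclt}
Under Conditions~\ref{cond:sparse}, \ref{cond:super} and~\ref{cond:exposed}, the processes
\begin{equation}\label{eq:process}
\Big(\frac{V(\pi)-m(\pi)}{\sqrt N}\Big)_{\pi\in[a,b]}
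\end{equation}
are tight in the Skorokhod space $D[a,b]$, and every limit point is a continuous centered Gaussian process. If $\Gamma_N\to\Gamma$ pointwise, then they converge to the one with covariance $\Gamma$. In any case, for each $\pi\in[a,b]$,
\[
\frac{V(\pi)-m(\pi)}{\sqrt{N\,\Gamma_N(\pi,\pi)}}\overset d\longrightarrow\mathcal N(0,1).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local}, both $\bar Y/\sqrt N$ and $\kappa\,\Br(\xi^2)$ are bounded in probability and asymptotically equicontinuous. By \eqref{eq:main}, so is \eqref{eq:process}. It is therefore tight, with continuous limit points.

Fix $\pi_1,\dots,\pi_j$. Pass to a subsequence along which $\ell/N$, the values of $\xi$ and $\kappa$, and the covariances of $Y/\sqrt N$ at these points converge. By \eqref{eq:main} and independence, the characteristic function of \eqref{eq:process} at these points, multiplied by that of $\kappa\sqrt{2\ell/N}\,\Br(\xi^2)$, differs by $o(1)$ from that of $-\bar Y/\sqrt N$. The last two converge to Gaussian characteristic functions, which do not vanish. Since $\Cov(\Br(s),\Br(t))=s(1-t)$ for $s\le t$, dividing shows that the limit of \eqref{eq:process} is normal with covariance $\lim\Gamma_N$. The final claim follows from Proposition~\ref{prop:positive}.
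\end{proof}

\paragraph{Convergent community distributions.}
Call the model \emph{regular} if $n\to\infty$, the fraction of communities of each type $H$ tends to $P(H)$ for a probability distribution $P$, and
\[
N/n\to\E[S]=\sum_HP(H)s_H<\infty,\qquad\ell/n\to\E[D]=\sum_HP(H)d_H\in(0,\infty).
\]
Here $S$ and $D$ are the size and the number of half-edges of a community drawn from $P$. These are the convergence assumptions of~\cite{HLS}. A subscript $\infty$ indicates that a quantity is computed from $P$ instead of the empirical distribution. Let $\pi_c=\inf\{\pi\colon\pi\E[D^*_{\pi,\infty}]>1\}$, with $\inf\varnothing=1$.

\begin{corollary}\label{cor:regular}
Consider a regular model. Let $\pi_c<a\le b\le1$, with $b<1$ if $\Prob(D=1)=0$.
\begin{enumerate}
\item The expansion \eqref{eq:main} holds at every fixed $\pi\in[a,b]$.
\item Suppose that $(s_H^\circ)^2$, for a uniformly chosen community $H$, is uniformly integrable. Then \eqref{eq:process} converges to the continuous centered Gaussian process whose covariance, for $\pi_1\le\pi_2$, is
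\begin{equation}\label{eq:limitcov}
\Gamma(\pi_1,\pi_2)=\frac1{\E[S]}\Big(\sum_HP(H)\Cov\big(Y_H(\pi_1),Y_H(\pi_2)\big)-2\E[D]\kappa_1\kappa_2\,\xi_2^2(1-\xi_1^2)\Big).
\end{equation}
All terms are evaluated with $\xi_\infty$ and $\kappa_\infty$, and $0<\Gamma(\pi,\pi)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
By regularity, $s_H$ and $d_H$ are uniformly integrable, so the communities of a uniform vertex and of a uniform half-edge converge in distribution. This gives Conditions~\ref{cond:sparse} and~\ref{cond:large}, and shows that $D^*_\pi$ and $d(A_\pi(o))$ converge in distribution. Condition~\ref{cond:super}(i) follows by truncation. Furthermore, $\xi(b)\ge\varphi(1-b,b)\to\varphi_\infty(1-b,b)$. This is positive if $b<1$, and equals $\Prob(D=1)/\E[D]$ if $b=1$. This proves (i).

The functions $\varphi$ and $u$ converge, together with their $z$-derivatives, locally uniformly in $z<1$. By Lemma~\ref{lem:fixed}, $\xi\to\xi_\infty$ and $\kappa\to\kappa_\infty$. In (ii), $s_H+d_H+(s_H^\circ)^2$ is uniformly integrable. A community that is not $M$-exposed has $s_H^\circ>M$, so Condition~\ref{cond:exposed} holds. Lemma~\ref{lem:curve}, applied to a single community, gives $\Var(Y_H)\le C(s_H+d_H+(s_H^\circ)^2)$. Hence $\Gamma_N\to\Gamma$, and Theorem~\ref{thm:fclt} and Proposition~\ref{prop:positive} apply.
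\end{proof}

In particular, $V(\pi)/N$ converges in probability to $1-u_\infty(z,\pi)$, with $z=1-\pi+\pi\xi_\infty(\pi)$. This is the limit found in~\cite{HLS}, where the same number $z$ is parametrized in terms of $\sqrt\pi$.

\paragraph{The subcritical case.}
The exploration also shows that Condition~\ref{cond:super}(i) marks the threshold for arbitrary communities.

\begin{proposition}\label{prop:sub}
Assume Condition~\ref{cond:sparse}. Let $0<\pi<1$ satisfy $\limsup_N\pi\E[D_\pi^*\wedge k]\le1$ for every $k$. Then the largest number of half-edges in a component of $G(\pi)$ is $\op(N)$. If $|A_\pi(o)|$ is tight, then also $V(\pi)=\op(N)$.
\end{proposition}

\begin{proof}
The assumption makes $D_\pi^*$ tight. Passing to a subsequence, it converges to some $D^*$ with $\pi\E[D^*]\le1$. The law $\mathrm{Bin}(D^*,\pi)$ has mean at most one and is not concentrated at one, so its generating function exceeds $x$ on $[0,1)$. Hence $\psi(1-\delta,\pi)$ has a negative limit for each $\delta\in(0,1)$.

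Section~\ref{sec:max} and Step (a) do not use Condition~\ref{cond:super}. Apply them with $a=b=\pi$, $\nu=1$ and an arbitrary $\delta$. W.h.p.\ $L(1-\delta)<R(1-\delta,\pi)-\mathcal E$, so that $X(\pi)>1-\delta$ by \eqref{eq:run}. The component of the seed then has at most $\ell-L(1-\delta)$ half-edges, which is w.h.p.\ at most $3\delta\ell$. A component with more half-edges would contain the seed with probability at least $3\delta$, so w.h.p.\ there is none. The last claim follows by counting pieces as in Step (c).
\end{proof}

\section{Existing graph models}\label{sec:exist}

\subsection{Configuration model}

When all communities are single vertices, $s_H^\circ\le1$. Corollary~\ref{cor:regular}(ii) then needs only that the degree distribution and its mean converge. If $\E[D^2]=\infty$, then $\pi_c=0$, and the functional limit holds on every compact subinterval of $(0,1)$.

Let $f$ be the generating function of $D$ and $\mu=\E[D]$. In the limit, with $z_i=1-\pi_i+\pi_i\xi_i$, we have $\mu\xi_i=f'(z_i)$ and $\kappa_i=\pi_i/(1-\pi_if''(z_i)/\mu)$. A half-edge is silent at $\xi_1$ and unmarked at $(\xi_2,\pi_2)$ with probability $y=\xi_2+(1-\pi_2)(\xi_1-\xi_2)$. A vertex that is dark at $(\xi_2,\pi_2)$ is also dark at $(\xi_1,\pi_1)$, so \eqref{eq:limitcov} becomes
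\begin{align*}
\Gamma(\pi_1,\pi_2)={}&f(z_2)+(\kappa_1y+\kappa_2\xi_2+\kappa_1\kappa_2\xi_2)f'(z_2)+\kappa_1\kappa_2y\xi_2f''(z_2)\\
&-f(z_1z_2)-(\kappa_1\xi_1z_2+\kappa_2\xi_2z_1+\kappa_1\kappa_2\xi_1\xi_2)f'(z_1z_2)\\
&-\kappa_1\kappa_2\xi_1\xi_2z_1z_2f''(z_1z_2)-2\mu\kappa_1\kappa_2\xi_2^2(1-\xi_1^2).
\end{align*}
On the diagonal this simplifies to
\[
f(z)-f(z^2)+\kappa\xi\big(\mu\xi-2zf'(z^2)\big)+\kappa^2\xi^2\Big(\frac{\mu(1-\pi)}\pi+2\mu\xi^2-f'(z^2)-z^2f''(z^2)\Big),
\]
which agrees with the variance that Ball~\cite{Ball} obtained for prescribed bounded degrees.

\subsection{Household models}

In the models of Trapman~\cite{Trapman} and of Coupechoux and Lelarge~\cite{CL}, a community is a single vertex, or a complete graph with one half-edge at each vertex. Again $s_H^\circ\le1$. Given the list of communities, Corollary~\ref{cor:regular}(ii) thus applies whenever the model is regular. The fluctuations are Gaussian and of order $\sqrt N$, even if the household sizes have infinite variance.

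\subsection{A graph with an added matching}

Take any simple graph with an even number of vertices, and attach one half-edge to each vertex. Conditions~\ref{cond:sparse} and~\ref{cond:exposed} hold, so Theorem~\ref{thm:fclt} requires only Condition~\ref{cond:super}. If the graph is connected there is a single community, and the results of~\cite{HLS} do not apply. For the cycle with a random matching~\cite{BC}, $D_\pi^*$ converges to a sum of two independent geometric variables, with total mean $2\pi/(1-\pi)$. Hence the theorem holds on every $[a,b]\subset(\frac12,1)$.

\section{Stylized networks}\label{sec:sty}

\subsection{Communities with larger fluctuations}

We now show that the second moment in Corollary~\ref{cor:regular}(ii) cannot be replaced by a lower one. Fix $\alpha\in(1,2]$. Take $n$ single vertices with three half-edges, and $n$ stars. Star $i$ has $t_i=\lfloor(n/i)^{1/\alpha}\rfloor$ leaves, and its only half-edge is at the center. This model with $2n$ communities is regular, with $\pi_c=\frac23$, and $(s_H^\circ)^\beta$ is uniformly integrable for every $\beta<\alpha$.

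For $\pi>\frac23$, solving \eqref{eq:xi} shows that a half-edge is marked at $(\xi,\pi)$ with probability $\lambda=2-4/(3\pi)$. Let $I_i$ indicate that the half-edge of star $i$ is marked. This star contributes $1+t_i-I_i(1+\mathrm{Bin}(t_i,\pi))$ to $Q$, and at most one to $R$. Since $\sum_it_i=O(n)$, Corollary~\ref{cor:regular}(i) gives
\[
V(\pi)-m(\pi)=\pi\sum_{i=1}^nt_i(I_i-\lambda)+\Op(\sqrt n).
\]
For $\alpha<2$, the sequence $(n^{-1/\alpha}t_i)_{i\le n}$ converges to $(i^{-1/\alpha})_{i\ge1}$ in the space of square-summable sequences. Hence
\[
\frac{V(\pi)-m(\pi)}{n^{1/\alpha}}\overset d\longrightarrow\pi\sum_{i\ge1}i^{-1/\alpha}(I_i-\lambda).
\]
The limit has an independent Bernoulli summand, so by Cram\'er's decomposition theorem it is not Gaussian. For $\alpha=2$ we have $\sum_it_i^2\sim n\log n$ and $\max_it_i\le\sqrt n$. Lindeberg's theorem then gives
\[
\frac{V(\pi)-m(\pi)}{\sqrt{n\log n}}\overset d\longrightarrow\mathcal N\big(0,\pi^2\lambda(1-\lambda)\big).
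\]

\subsection{A community that prevents concentration}

Condition~\ref{cond:large} cannot simply be dropped from Theorem~\ref{thm:main}. For odd $n$, take $n$ single vertices with three half-edges, and one star with $n$ leaves and one half-edge at its center. Conditions~\ref{cond:sparse} and~\ref{cond:super} hold for $\pi\in(\frac12,1)$. The piece of the center has about $\pi n$ vertices, and it joins the giant cluster of the single vertices with a probability bounded away from zero and one. Thus $V(\pi)/N$ is not concentrated.

\section{Conclusions and discussion}\label{sec:disc}

We have described the giant percolation cluster of the hierarchical configuration model up to an error $\op(\sqrt N)$, in terms of percolation on the separate communities with independent marks. High degrees and large communities do not by themselves produce unusual fluctuations, because a piece with many half-edges is very unlikely to miss the giant. Larger fluctuations come from big pieces with few half-edges.

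Several cases remain outside our results. We take the communities as given; for random communities the theorems apply conditionally, and the centering $m(\pi)$ has fluctuations of its own. We do not condition $G$ to be simple. Condition~\ref{cond:super}(ii) excludes the case in which almost all half-edges lie in the giant, which for regular models means $\pi=1$ and $\Prob(D=1)=0$. Finally, it would be interesting to let $\pi$ decrease to $\pi_c$, and to connect Theorem~\ref{thm:fclt} to the critical limits of~\cite{HLS2}.

\begin{table}[htbp]
\centering
\begin{tabular}{ll}
\toprule
$N$, $\ell$, $n$ & numbers of vertices, half-edges and communities\\
$s_H$, $s_H^\circ$, $d_H$ & numbers of vertices, interior vertices and half-edges of $H$\\
$A_\pi(v)$ & piece of $v$ after percolation inside its community\\
$K_v$ & largest piece of $v$ without a permanently marked half-edge\\
$Q$, $R$ & numbers of vertices and of silent half-edges in dark pieces\\
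$\xi$, $m$, $\kappa$, $Y$ & see \eqref{eq:xi} and \eqref{eq:defs}\\
$L(x)$, $X(\pi)$ & number of unpaired half-edges, and stopping point of the exploration\\
$V(\pi)$ & number of vertices in the largest cluster\\
\bottomrule
\end{tabular}
\caption{Main symbols}\label{tab:symbols}
\end{table}

\end{document}
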